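\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title[Uniform barrier estimates for Bessel bridges]{Uniform barrier estimates for Bessel bridges with optimal errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that a Bessel bridge of index $\nu>-1$ from $x$ to $a+bT-j$ remains under the line $a+bt$ during $[0,T]$. We show that it equals its Brownian counterpart up to a factor $e^{O(\Gamma)}$, where $\Gamma=T/(a(a+bT))$, and we compute the correction of order $\Gamma$. We also obtain the optimal rate of convergence as $T\to\infty$. All constants depend on $\nu$ alone, so the estimates hold however the other parameters vary with $T$. This strengthens a theorem of Chiarini and Powell. The comparison with the Brownian bridge extends to every barrier above the line. For concave perturbations of the line we obtain exact asymptotics under an integral test, which is also necessary.
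\end{abstract}

\maketitle

\section{Introduction}

The probability that a random path avoids a barrier is a basic input in the study of extreme values of branching processes, cover times and local times. For a Brownian bridge and a straight barrier it is given exactly by the reflection principle. The purpose of this article is to measure, uniformly in all parameters, how far a \emph{Bessel bridge} is from obeying the same formula.

For a function $f$ on $[0,T]$ put
\[
\Omega_f:=\{X_t\le f(t)\quad\forall t\in[0,T]\},
\]
and write $\Omega_{a,b,T}$ when $f(t)=a+bt$. Let $\PP^\nu_{x,y,T}$ be the law of the Bessel bridge of index $\nu>-1$ (dimension $2\nu+2$, reflected at $0$ if $\nu<0$) from $x$ to $y$ in time $T$. Let $\WW_{x,y,T}$ be the law of the Brownian bridge. The bridges of dimension $d\ge0$ considered by Chiarini and Powell \cite{CP} are those of index $|d/2-1|$, so they are all covered here.

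We call the parameters \emph{admissible} if $a,T>0$, $b>-a/T$, $x\in[0,a)$ and $j\in(0,a+bT]$, and we set
\[
y:=a+bT-j,\qquad \lambda:=\frac{2j(a-x)}{T},\qquad \Gamma:=\frac{T}{a(a+bT)}.
\]
Thus $\WW_{x,y,T}(\Omega_{a,b,T})=1-e^{-\lambda}$, and $\Gamma\le 1/(ab)$ when $b>0$. With $I_\nu$ the modified Bessel function, define the bounded function
\[
\kappa(z):=\nu+\frac12-z\Big(1-\frac{I_{\nu+1}(z)}{I_\nu(z)}\Big).
\]
Finally, let $\zeta_1<\zeta_2<\dots$ be the positive zeros of the Bessel function $J_\nu$, and for $b>0$ let
\begin{equation}\label{eq:calR}
\cR_{a,b,x}:=\frac{e^{b(a^2+x^2)/(2a)}}{ab^2(a-x)I_\nu(bx)}\sum_{n\ge1}\frac{\zeta_nJ_\nu(\zeta_nx/a)}{J_{\nu+1}(\zeta_n)}\,e^{-\zeta_n^2/(2ab)}.
\end{equation}
The values at $z=0$ and $x=0$ are defined by continuity. The main theorem reads as follows.

\begin{theorem}\label{thm:linear}
For each $\nu>-1$ there is $C<\infty$, depending only on $\nu$, such that the following holds for all admissible parameters. Write
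\[
\PP^\nu_{x,y,T}(\Omega_{a,b,T})=(1-e^{-\lambda})\,R .
\]
\begin{enumerate}
\item[(i)] We have $e^{-C\Gamma}\le R\le e^{C\Gamma}$ and
\[
\Big|R-1+\Gamma\,\frac{\lambda}{e^\lambda-1}\,\kappa\Big(\frac{xy}T\Big)\Big|\le C\,\Gamma^{3/2}.
\]
\item[(ii)] If $b>0$, then $\cR_{a,b,x}>0$,
\[
|R-\cR_{a,b,x}|\le C\,\frac{j+1/b}{a+bT}\qquad\text{and}\qquad
\Big|\cR_{a,b,x}-1+\frac{\kappa(bx)}{ab}\Big|\le \frac{C}{(ab)^{3/2}}.
\]
\item[(iii)] If $b>0$ and $a,b,x,j$ are fixed, then
\[
\lim_{T\to\infty}T\,(R-\cR_{a,b,x})=\frac{j\,\kappa(bx)}{b}\,\cR_{a,b,x}+a\,\partial_b\cR_{a,b,x}.
\]
\end{enumerate}
\end{theorem}

The function $\kappa$ is not identically zero, and $b\mapsto\cR_{a,b,x}$ is not constant (by \eqref{eq:MSZ} below it vanishes as $b\to0$). Hence, for every $\nu$, the order $\Gamma$ in the first bound of (i) is attained, and by (iii) both $j/T$ and $1/T$ are needed in the first bound of (ii).

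\begin{remark}
Theorem 1.1 of \cite{CP} writes the same probability as
\[
\frac{j(a-x)}{T}\big(\mathcal P_{a,b,x}+\mathcal E\big)+\frac jT\widehat{\mathcal P}_b(x),
\qquad
|\mathcal E|\le C\,\frac{\log^2T}{T}\max\Big\{\frac{ja^2}{a-x},\frac{ja^{5/2}}{(a-x)^4}\Big\},
\]
for $a>1$ and $b$ in a compact subset of $(0,\infty)$. In that notation, part (ii) gives
\[
\mathcal P_{a,b,x}+\frac{\widehat{\mathcal P}_b(x)}{a-x}=2\cR_{a,b,x},\qquad
|\mathcal E|\le C\Big(\frac{j(a-x)}T+\frac{j+1/b}{a+bT}\Big).
\]
The logarithm, the extra powers of $a$, the singularity at $x=a$ and the restrictions on $a,b$ are all removed. The term $j(a-x)/T$ comes only from linearising $1-e^{-\lambda}$; Theorem~\ref{thm:linear} itself remains sharp when the probability is of order one. The leading constant is determined up to $O(a^{-3/2})$ uniformly in $x$, in place of $O(a^{-1/2})$.

Two bounds in the November 2025 version of \cite{CP} need adjusting in view of this. First, $\mathcal E$ does not vanish in general as $j\to0$. Second, $\widehat{\mathcal P}_b(x)\to(2\nu+1)/(2b)$ as $x\to\infty$, so when $a\to\infty$ with $a-x=1$ the limit of $\mathcal P_{a,b,x}$ is $2-(2\nu+1)/(2b)$ rather than $2$. No estimate from \cite{CP} is used below.
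\end{remark}

The first bound of Theorem~\ref{thm:linear} passes to arbitrary barriers, with no regularity assumption.

\begin{proposition}\label{prop:general}
Let $a$, $T$ and $a+bT$ be positive, and let $f:[0,T]\to(0,\infty]$ satisfy $f(t)\ge a+bt$. For $x,y\ge0$ put $\Lambda:=\max\{1,\frac xa\}\max\{1,\frac{y}{a+bT}\}$. Then, with $C$ depending only on $\nu$,
\[
(\Lambda e^{\Gamma})^{-C}\,\WW_{x,y,T}(\Omega_f)\le\PP^\nu_{x,y,T}(\Omega_f)\le(\Lambda e^{\Gamma})^{C}\,\WW_{x,y,T}(\Omega_f).
\]
\end{proposition}

Our last result concerns concave perturbations, of either sign. We write $t_T:=\min\{t,T-t\}$.

\begin{theorem}\label{thm:concave}
Let $\nu>-1$ and let the parameters be admissible with $b>0$. Let $h:[0,\infty)\to[0,\infty)$ be continuous, non-decreasing and concave with $h(0)=0$, and put $H(w):=\int_{w^2}^\infty h(t)t^{-3/2}\,dt$.
\begin{enumerate}
\item[(i)] Suppose that $w:=\min\{a-x,j\}$ satisfies $bw\ge1$ and $H(w)\le1$. If $|f(t)-a-bt|\le h(t_T)$ on $[0,T]$, then, with $C$ depending only on $\nu$,
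\[
\Big|\log\frac{\PP^\nu_{x,y,T}(\Omega_f)}{1-e^{-\lambda}}\Big|\le C\Big(\frac1{ab}+H(w)\Big).
\]
\item[(ii)] Fix $a,b,x,j$ and a sign, and let $f(t)=a+bt\pm h(t_T)$. For the minus sign assume that $h(t)<a+bt$ for all $t\ge0$. If $H(1)<\infty$, then
\[
\lim_{T\to\infty}T\,\PP^\nu_{x,a+bT-j,T}(\Omega_f)=2\,\cU^\pm(a,b,x)\,\cV^\pm(j)\in(0,\infty),
\]
where $\cU^\pm$ and $\cV^\pm$ are the limits as $s\to\infty$ of the expectations in \eqref{eq:UV}. If $H(1)=\infty$, the limit is $\infty$ for the plus sign and $0$ for the minus sign.
\end{enumerate}
\end{theorem}

The corresponding theorem in \cite{CP} is an upper bound on the limit superior, for the plus sign and $h(t)\le ct^\gamma$ with $\gamma<1/6$. Here every $\gamma<1/2$ is allowed, and then $H(w)=O(w^{2\gamma-1})$.

Barrier estimates are central to Bramson's analysis of branching Brownian motion \cite{Br}. Bessel processes enter such problems through the radial part of multidimensional branching Brownian motion \cite{KLZ}, and through local times and excursion counts \cite{Je,BRZ,DRZ}. A common approach is to compare with Brownian motion by Girsanov's theorem, which is most effective when the path stays away from the origin.

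Apart from \cite{CP}, the closest earlier results concern the Bessel process killed at a fixed level. To our knowledge, the best estimate valid for all parameters is that of Ma{\l}ecki, Serafin and Zorawik \cite{MSZ}. After the change of variables in Lemma~\ref{lem:flat}, it determines $R$ up to multiplicative constants. Theorem~\ref{thm:linear}(i) turns this into a uniform two-term asymptotic formula for the Fourier--Bessel heat kernel. Serafin obtained asymptotics for the exit time density \cite{Se1}, which corresponds to the limit $j\to0$, and for the heat kernel of a Euclidean ball in two regimes \cite{Se2}. Bogus \cite{Bo} treated the process on the other side of the level, where the Girsanov factor is bounded. The series \eqref{eq:calR} comes directly from classical eigenfunction expansions \cite{Ke,PY}. What is new in Theorem~\ref{thm:linear} is the uniform control, which these oscillating series do not readily give for small $\Gamma$.

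As in \cite{CP,SY}, we first flatten the barrier. We then compare the end point with its mirror image, a device used for an upper bound in \cite{MSZ}. We keep this comparison as an exact identity, in the tradition of the first-passage integral equations of Fortet and Durbin \cite{Fo,Du}, and a change of variables turns it into a contraction which can be differentiated in the parameters. The integral test in Theorem~\ref{thm:concave} is the one known for unconditioned Brownian motion \cite{Uc}. The use of a Cameron--Martin shift for it, and its link with repulsion from the barrier, are from \cite{No,AK}.

\section{Preliminaries}

Unless stated otherwise, $C$ and the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\nu$. We use the functions
\[
g_t(z):=\frac{e^{-z^2/(2t)}}{\sqrt{2\pi t}},\qquad \cI(z):=z^{-\nu}I_\nu(z),\qquad \phi(z)=\phi_\nu(z):=\sqrt{2\pi z}\,e^{-z}I_\nu(z).
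\]
The function $\cI$ is entire, has non-negative Taylor coefficients, and satisfies $\cI(0)>0$ and $\cI'/\cI=I_{\nu+1}/I_\nu$. In particular $\kappa(z)=z\phi'(z)/\phi(z)$. Standard facts on Bessel functions are taken from \cite[Chapter 10]{DLMF}.

\subsection{Basic properties of Bessel bridges}
Below, a \emph{grid} is a set of times $0=t_0<t_1<\dots<t_n=T$ with $n\ge2$.

\begin{enumerate}
\item[(K)] We have $\phi(z)=1+O(1/|z|)$ as $z\to\infty$ in the sector $|\arg z|\le\pi/4$, and $\kappa$ is smooth on $[0,\infty)$. By Cauchy's estimates,
\[
|\kappa^{(i)}(z)|\lesssim(1+z)^{-i-1}\qquad(z\ge0,\ i=0,1,2).
\]
Hence $\phi\asymp1$ on $[1/2,\infty)$, and $|\log(\phi(z')/\phi(z))|\lesssim\log(z'/z)$ for $0<z\le z'$.

\item[(P)] The transition density of the Bessel process is $p_t(x,y)=y^{2\nu+1}k_t(x,y)$, where
\[
k_t(x,y):=t^{-\nu-1}e^{-(x^2+y^2)/(2t)}\,\cI(xy/t).
\]
For $x,y>0$ this reads $p_t(x,y)=(y/x)^{\nu+1/2}g_t(y-x)\,\phi(xy/t)$.

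\item[(B)] By (P), for $x,y>0$ the law of $(X_{t_1},\dots,X_{t_{n-1}})$ under $\PP^\nu_{x,y,T}$ has density
\[
\frac1{\phi(xy/T)}\prod_{i=1}^n\phi\Big(\frac{x_{i-1}x_i}{t_i-t_{i-1}}\Big)\,\mathbf 1_{\{x_1,\dots,x_{n-1}>0\}}\qquad(x_0=x,\ x_n=y)
\]
with respect to its law under $\WW_{x,y,T}$. By (P) and Scheff\'e's lemma, both laws are continuous in total variation as functions of $(x,y)\in[0,\infty)^2$.

\item[(M)] Under $\PP^\nu_{x,y,T}$ or $\WW_{x,y,T}$, the law of $(X_{t_1},\dots,X_{t_{n-1}})$ conditioned on $\{X_{t_i}\le f_i,\ 0<i<n\}$ is stochastically increasing in $x,y>0$ and in $f_1,\dots,f_{n-1}\in(0,\infty]$.

Indeed, the Holley--Preston inequality \cite{Pres} states that a probability density $\pi_1$ on a product of intervals dominates $\pi_2$ if $\pi_1(u\vee v)\pi_2(u\wedge v)\ge\pi_1(u)\pi_2(v)$ for all $u,v$. This condition holds factor by factor, because $\log g_t(y-x)$ and $\log k_t(x,y)$ have non-negative mixed derivatives in $(x,y)$. For $k_t$ this is the convexity of $s\mapsto\log\cI(e^s)$.
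\end{enumerate}

\subsection{Hitting times for Bessel processes}
For $\xi,\eta\in[0,1)$ and $t>0$ define
\[
Q(\xi,\eta,t):=\PP^\nu_{\xi,\eta,t}(X_s\le1\ \ \forall s\le t),\qquad
R(\xi,\eta,t):=\frac{Q(\xi,\eta,t)}{1-e^{-\lambda}},\qquad\lambda=\frac{2(1-\xi)(1-\eta)}t .
\]
Lemma~\ref{lem:flat} will show that this agrees with the notation of the introduction. The process killed on hitting $1$ has transition density $Q(\xi,\eta,t)p_t(\xi,\eta)$. With $\psi_n(\xi):=\xi^{-\nu}J_\nu(\zeta_n\xi)/J_{\nu+1}(\zeta_n)$, the classical expansions of this density and of the density $q_t(\xi)$ of the hitting time of $1$ are (see \cite{Ke,MSZ,Se1})
\[
Q(\xi,\eta,t)\,k_t(\xi,\eta)=2\sum_{n\ge1}e^{-\zeta_n^2t/2}\psi_n(\xi)\psi_n(\eta),\qquad
q_t(\xi)=\sum_{n\ge1}\zeta_ne^{-\zeta_n^2t/2}\psi_n(\xi).
\]
The functions $\chi_n(\xi):=\psi_n(\xi)/(1-\xi)$ are entire, and
\begin{equation}\label{eq:series}
R(\xi,\eta,t)=\frac{\lambda}{1-e^{-\lambda}}\,\frac{t^{\nu+2}e^{(\xi^2+\eta^2)/(2t)}}{\cI(\xi\eta/t)}\sum_{n\ge1}e^{-\zeta_n^2t/2}\chi_n(\xi)\chi_n(\eta).
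\end{equation}
Since $\zeta_n\asymp n$ and $|J_{\nu+1}(\zeta_n)|\asymp n^{-1/2}$, we have $|\chi_n|\le e^{Cn}$ on the complex disc of radius $2$. So $R$ extends to a smooth function on $[0,1]^2\times(0,\infty)$, symmetric in $(\xi,\eta)$. As $t\to\infty$ the sum and its gradient decay exponentially, while the prefactor and its gradient grow at most polynomially. Thus
\begin{equation}\label{eq:large}
\sup\{|\nabla R(\xi,\eta,t)|:\ \xi,\eta\in[0,1],\ t\ge t_0\}<\infty\qquad\text{for every }t_0>0 .
\end{equation}

From $\chi_n(1)=\zeta_n$ we get
\begin{equation}\label{eq:q}
q_t(\xi)=\frac{1-\xi}{t}\,p_t(\xi,1)\,R(\xi,1,t)\qquad\text{and}\qquad \cR_{a,b,x}=R\Big(\frac xa,1,\frac1{ab}\Big).
\end{equation}
Bessel's equation gives $\psi_n''(1)=-(2\nu+1)\psi_n'(1)$, that is, $\chi_n'(1)=-(\nu+\frac12)\chi_n(1)$. Differentiating \eqref{eq:series} at $\eta=1$ therefore yields
\begin{equation}\label{eq:normal}
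\partial_\eta R=\Big(-\frac{1-\xi}t+\frac1t-\frac\xi t\,\frac{I_{\nu+1}(\xi/t)}{I_\nu(\xi/t)}-\nu-\frac12\Big)R=-\kappa(\xi/t)\,R .
\end{equation}
Finally, the estimate of \cite[Corollary 1]{MSZ}, divided by $k_t(\xi,\eta)\asymp(t+\xi\eta)^{-\nu-1/2}g_t(\eta-\xi)$, states that
\begin{equation}\label{eq:MSZ}
R(\xi,\eta,t)\asymp(1+t)^{\nu+2}e^{-\zeta_1^2t/2}\qquad(\xi,\eta\in[0,1],\ t>0).
\end{equation}
In particular, $R$ is positive and bounded.

\section{Proof of the linear barrier estimates}

The proof of Theorem~\ref{thm:linear} has three steps.
\begin{enumerate}
\item Flatten the barrier and derive an exact equation for $R$.
\item Deduce Lipschitz bounds for $R$ which do not degenerate as $t\to0$.
\item Extract the first correction to $R=1$.
\end{enumerate}

\medskip\noindent\textbf{Step (1).}
For $b>0$ and $\nu\ge0$ the next lemma is \cite[Lemma 3.1]{CP}, up to time reversal. We include a short proof covering our range of parameters.

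\begin{lemma}\label{lem:flat}
For admissible parameters, $\PP^\nu_{x,y,T}(\Omega_{a,b,T})=Q\big(\frac xa,\frac{y}{a+bT},\Gamma\big)$.
\end{lemma}

\begin{proof}
Let $\ell(t)=a+bt$ and $s(t)=t/(a\ell(t))$, and set $\widetilde X_{s(t)}:=X_t/\ell(t)$. If $X$ is a Brownian bridge from $x$ to $y$, a comparison of means and covariances shows that $\widetilde X$ is a Brownian bridge from $x/a$ to $y/\ell(T)$ of length $\Gamma$. Since $s(t')-s(t)=(t'-t)/(\ell(t)\ell(t'))$, the density in (B) is invariant under this transformation. The same statement therefore holds for Bessel bridges, first for $x,y>0$ and then, by continuity of the finite-dimensional laws, for $x,y\ge0$. Finally, $X\le\ell$ if and only if $\widetilde X\le1$.
\end{proof}

For $\xi\in(0,1)$, $\eta\in[\frac12,1]$ and $t\le1$ we use the notation
\[
\eps:=1-\xi,\qquad\delta:=1-\eta,\qquad A:=1/t,\qquad\lambda=2\eps\delta A,\qquad\rho(\cdot):=R(\xi,1,1/\cdot).
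\]
Let $Z$ be a standard normal variable and let $\Theta$ be independent of $Z$ and uniform on $[-1,1]$. Put
\[
U:=A+\frac{Z^2}{\eps^2},\qquad V:=A+\frac{\eps^2A^2}{Z^2},\qquad
\Psi(w):=\frac{\phi(\xi U)\,\phi(wV)}{\phi(w\xi A)}\quad\text{for }w\in[\tfrac12,\tfrac32].
\]
Note that
\begin{equation}\label{eq:D}
\Psi'(w)=\frac{\Psi(w)D(w)}{w},\qquad\text{where } D(w):=\kappa(wV)-\kappa(w\xi A).
\end{equation}

\begin{lemma}\label{lem:identity}
With this notation,
\begin{gather}
\EE\big[e^{-\lambda^2/(8Z^2)}\rho(U)\Psi(1+\delta)\big]=e^{-\lambda/2},\label{eq:norm}\\
R(\xi,\eta,t)=1+\frac1{\eps A}\,\frac{\lambda/2}{\sinh(\lambda/2)}\,\EE\big[e^{-\lambda^2/(8Z^2)}\rho(U)\Psi'(1+\delta\Theta)\big].\label{eq:main}
\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $\delta>0$. For $w=1\pm\delta$ let $K(w)$ be the probability that the bridge from $\xi$ to $w$ of length $t$ visits $1$. Then $K(1+\delta)=1$ and $K(1-\delta)=1-Q(\xi,\eta,t)$. By the strong Markov property, \eqref{eq:q} and (P),
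\[
K(w)=\int_0^t\frac{q_u(\xi)\,p_{t-u}(1,w)}{p_t(\xi,w)}\,du
=\int_0^t\rho\Big(\frac1u\Big)\frac{\phi(\xi/u)\,\phi(w/(t-u))}{\phi(w\xi/t)}\cdot\frac\eps u\,\frac{g_u(\eps)\,g_{t-u}(\delta)}{g_t(\eps\pm\delta)}\,du .
\]
Substitute $1/u=U=A+z^2/\eps^2$ with $z\in(0,\infty)$. Then $1/(t-u)=A+\eps^2A^2/z^2=V$. Moreover $\sqrt{UV/A}=\eps U/z$ and $|du|=2z\,dz/(\eps U)^2$, while
\[
\eps^2U+\delta^2V-(\eps\pm\delta)^2A=z^2+\frac{\lambda^2}{4z^2}\mp\lambda .
\]
Hence
\[
\frac\eps u\,\frac{g_u(\eps)\,g_{t-u}(\delta)}{g_t(\eps\pm\delta)}\,|du|=e^{\pm\lambda/2}e^{-\lambda^2/(8z^2)}\,2g_1(z)\,dz,
\]
and so $K(1\pm\delta)=e^{\pm\lambda/2}\,\EE[e^{-\lambda^2/(8Z^2)}\rho(U)\Psi(1\pm\delta)]$. The plus sign gives \eqref{eq:norm}. The two signs together give
\begin{align*}
Q-(1-e^{-\lambda})&=e^{-\lambda}K(1+\delta)-K(1-\delta)\\
&=2\delta\,e^{-\lambda/2}\,\EE\big[e^{-\lambda^2/(8Z^2)}\rho(U)\Psi'(1+\delta\Theta)\big].
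\end{align*}
Dividing by $1-e^{-\lambda}$ and using $2\delta=\lambda/(\eps A)$, we obtain \eqref{eq:main}.

For fixed $\xi$ and $A$, the quantities $\rho(U)$, $\Psi(w)$ and $\Psi'(w)$ are bounded uniformly in $Z$ and $w$, by \eqref{eq:MSZ} and (K). The case $\delta=0$ follows by dominated convergence.
\end{proof}

The outcomes of Steps (2) and (3) are the next two lemmas.

\begin{lemma}\label{lem:step2}
For all $\xi,\eta\in[0,1]$ and $t,t'>0$,
\[
|R(\xi,\eta,t)-R(\xi,1,t')|\lesssim(1-\eta)+|t-t'| .
\]
\end{lemma}

\begin{lemma}\label{lem:step3}
For all $\xi,\eta\in[0,1]$ and $t>0$,
\[
R(\xi,\eta,t)=1-t\,\frac{\lambda}{e^\lambda-1}\,\kappa\Big(\frac{\xi\eta}t\Big)+O(t^{3/2}).
\]
\end{lemma}

We first explain how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $\xi=x/a$, $\eta=y/(a+bT)$ and $t=\Gamma$. The two definitions of $\lambda$ then agree, and Lemma~\ref{lem:flat} gives $R=R(\xi,\eta,\Gamma)$. Also
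\[
\frac{\xi\eta}{\Gamma}=\frac{xy}T,\qquad1-\eta=\frac j{a+bT},\qquad\text{and for $b>0$,}\quad\frac1{ab}-\Gamma=\frac1{b(a+bT)} .
\]
The expansion in (i) is Lemma~\ref{lem:step3}. It implies $|\log R|\lesssim\Gamma$ when $\Gamma$ is below a small constant, and \eqref{eq:MSZ} gives the same bound for larger $\Gamma$. By \eqref{eq:q}, the two bounds in (ii) are Lemma~\ref{lem:step2} with $t'=1/(ab)$ and Lemma~\ref{lem:step3} at the point $(\xi,1,1/(ab))$. Taylor's formula at that point shows that the limit in (iii) is $-\frac jb\partial_\eta R-b^{-2}\partial_tR$. We conclude using \eqref{eq:normal} and $a\,\partial_b\cR_{a,b,x}=-b^{-2}\partial_tR$.
\end{proof}

\medskip\noindent\textbf{Step (2).}
The factor $1/\eps$ in \eqref{eq:main} is large when the bridge starts near the barrier. The following bounds compensate for it. Put
\[
m:=\frac{V-A}{V}=\frac{\eps^2A}{Z^2+\eps^2A}\in[0,1].
\]

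\begin{lemma}\label{lem:bounds}
There is $C_0=C_0(\nu)$ such that, with $N:=(1+Z^2)^{C_0}$, for all $\xi\in(0,1)$, $A\ge1$ and $w\in[\frac12,\frac32]$,
\[
\Psi(w)\lesssim N,\qquad|\Psi'(w)|+|\Psi''(w)|+|A\,\partial_A\Psi'(w)|\lesssim N\Big(\eps+\frac mA\Big),\qquad\EE\Big[N\frac mA\Big]\lesssim\frac{\eps}{\sqrt A}.
\]
Here $\partial_A$ is taken with $\xi$, $w$ and $Z$ fixed.
\end{lemma}

\begin{proof}
By (K), $\Psi(w)\lesssim\phi(\xi U)/\phi(\xi A)$. This ratio is bounded if $\xi\ge1/2$. If $\xi<1/2$, it is at most $(U/A)^{C}\le(1+4Z^2)^C$. This proves the first bound.

Let $\kappa_1(z):=z\kappa'(z)$. For $k\in\{\kappa,\kappa_1\}$ and $z\le z'$, (K) gives $|k(z')-k(z)|\lesssim\frac{z'-z}{(1+z)(1+z')}$. Therefore
\begin{equation}\label{eq:incr}
|k(wV)-k(wA)|\lesssim m/A,\qquad|k(wA)-k(w\xi A)|\lesssim\eps .
\end{equation}
We have $A\,\partial_A\log U=A/U\le1$ and $A\,\partial_A\log V=1+m$. So $\partial_w\log\Psi$ and $A\,\partial_A\log\Psi$ are bounded, and
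\[
wD'(w)=\kappa_1(wV)-\kappa_1(w\xi A),\qquad A\,\partial_AD(w)=wD'(w)+m\,\kappa_1(wV).
\]
By \eqref{eq:incr} and $|\kappa_1(wV)|\lesssim1/A$, each of $D$, $D'$ and $A\,\partial_AD$ is $O(\eps+m/A)$. The second bound now follows from \eqref{eq:D}.

Finally, $(1+z^2)^{C_0}g_1(z)$ is bounded, so $\EE[Nm]\lesssim\int_{\mathbb R}\frac{\eps^2A}{z^2+\eps^2A}\,dz=\pi\eps\sqrt A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step2}]
By continuity we may assume $\xi\in(0,1)$. Since $R$ is bounded, we may assume $\eta\ge1/2$. By \eqref{eq:large}, it then suffices to bound $\partial_tR(\xi,1,t)$ and $\partial_\eta R(\xi,\eta,t)$ for $t$ below a constant depending only on $\nu$.

\emph{The derivative in $t$.} For $\delta=0$, equation \eqref{eq:main} reads
\[
\rho=1+\cK\rho,\qquad\text{where }(\cK F)(A):=\frac1{\eps A}\,\EE\big[F(U)\Psi'(1)\big].
\]
Since $U\ge A$, the operator $\cK$ acts on functions on $[A_0,\infty)$ for any $A_0\ge1$. Consider the Banach space of $C^1$ functions on this interval with finite norm $\|F\|:=\sup_{A\ge A_0}(|F(A)|+A|F'(A)|)$. For such $F$, Lemma~\ref{lem:bounds} allows differentiation under the expectation:
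\[
A(\cK F)'(A)=-(\cK F)(A)+\frac1{\eps A}\,\EE\big[AF'(U)\Psi'(1)+F(U)\,A\,\partial_A\Psi'(1)\big].
\]
Now $A|F'(U)|\le U|F'(U)|\le\|F\|$ and $\EE[N(\eps+m/A)]\lesssim\eps$. So there is $C_1=C_1(\nu)\ge1$ with
\begin{equation}\label{eq:contr}
|(\cK F)(A)|\le\frac{C_1}A\sup|F|,\qquad|(\cK F)(A)|+A|(\cK F)'(A)|\le\frac{C_1}A\|F\|,
\end{equation}
where the first bound holds for all bounded measurable $F$.

Take $A_0=2C_1$. Then $\cK$ has norm at most $1/2$ for both norms. The equation $F=1+\cK F$ thus has a solution with $\|F\|\le2$, and this is its only bounded solution. As $\rho$ is bounded, $\|\rho\|\le2$. Applying \eqref{eq:contr} once more, we find that for $t\le1/A_0$,
\[
|\partial_tR(\xi,1,t)|=A^2|\rho'(A)|=A^2|(\cK\rho)'(A)|\le2C_1 .
\]

\emph{The derivative in $\eta$.} Let $\delta\in(0,\frac12]$ and $\omega:=\frac{\lambda/2}{\sinh(\lambda/2)}e^{-\lambda^2/(8Z^2)}$. Then $0\le\omega\le1$ and $|\partial_\lambda\omega|\lesssim1+\lambda Z^{-2}e^{-\lambda^2/(8Z^2)}$. Differentiate \eqref{eq:main} in $\delta$, noting that $\partial_\delta\lambda=2\eps A$. By Lemma~\ref{lem:bounds},
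\[
|\partial_\eta R|\lesssim\EE\big[N|\partial_\lambda\omega|\big]+\frac1{\eps A}\,\EE\Big[N\Big(\eps+\frac mA\Big)\Big]\lesssim1+\int_{\mathbb R}\frac{\lambda}{z^2}\,e^{-\lambda^2/(8z^2)}\,dz .
\]
The last integral is finite and does not depend on $\lambda>0$.
\end{proof}

\medskip\noindent\textbf{Step (3).}
It remains to identify the main term in \eqref{eq:main}.

\begin{proof}[Proof of Lemma~\ref{lem:step3}]
For $t\ge1$ the claim holds because $R$ and $\kappa$ are bounded. Let $t\le1$. By symmetry and continuity we may assume $0<\xi\le\eta<1$, so that $\delta\le\eps$.

Suppose first that $\eta\ge1/2$. For $|w-1|\le\delta$ write
\[
D(w)=\big[\kappa(wV)-\kappa(wA)\big]+\frac1{wA}\int_{w\xi A}^{wA}(z\kappa(z))'\,dz-\eps\,\kappa(w\xi A).
\]
The first term is $O(m/A)$ by \eqref{eq:incr}. The second is $O(\eps A^{-1/2})$, because $|(z\kappa(z))'|\lesssim z^{-1/2}$. In the third, $\kappa(w\xi A)=\kappa(\eta\xi A)+O(\delta)$, because $z\kappa'(z)$ is bounded. Also $\Psi(w)/w=\Psi(1+\delta)(1+O(\delta))$ by \eqref{eq:D}. Hence
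\[
\Psi'(w)=-\eps\,\kappa(\xi\eta A)\,\Psi(1+\delta)+O\Big(N\Big(\eps\delta+\frac\eps{\sqrt A}+\frac mA\Big)\Big).
\]
Insert this in \eqref{eq:main}. Evaluating the main term by \eqref{eq:norm} and bounding the error by Lemma~\ref{lem:bounds}, we get
\[
R-1=t\,\frac{\lambda/2}{\sinh(\lambda/2)}\Big(-e^{-\lambda/2}\kappa(\xi\eta/t)+O(\delta+\sqrt t)\Big).
\]
This is the claim, since $\delta\le\sqrt{\eps\delta}=\sqrt{\lambda t/2}$ and $(1+\sqrt\lambda)\lambda/\sinh(\lambda/2)$ is bounded.

If $\eta<1/2$, then (M) and the case just treated give
\[
1\ge Q(\xi,\eta,t)\ge Q(\tfrac12,\tfrac12,t)=1-O(t^{3/2}).
\]
Here $\lambda\ge1/(2t)$, so $e^{-\lambda}$ and $\lambda/(e^\lambda-1)$ are also $O(t^{3/2})$, and the claim follows.
\end{proof}

\section{Proofs of Proposition~\ref{prop:general} and Theorem~\ref{thm:concave}}

To pass to general barriers, we compare both the Bessel and the Brownian bridge with a third bridge, whose density with respect to each of them is monotone in the path.

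\begin{proof}[Proof of Proposition~\ref{prop:general}]
We may assume $x\le f(0)$ and $y\le f(T)$, since otherwise both probabilities vanish. Let $\mu:=\max\{\nu,1\}$. For $\nu'\in\{\nu,\frac12\}$, the function $z(I_\mu'I_{\nu'}-I_\mu I_{\nu'}')$ vanishes at $0$. By Bessel's equation its derivative is $(\mu^2-\nu'^2)I_\mu I_{\nu'}/z\ge0$. So $\phi_\mu/\phi_{\nu'}$ is non-decreasing. As $\phi_{1/2}(z)=1-e^{-2z}$, so is $\phi_\mu$ itself.

Let $(\QQ,\alpha)$ be either $(\PP^\nu,\phi_\mu/\phi_\nu)$ or $(\WW,\phi_\mu)$. Fix a grid, and let $\Omega_f^n:=\{X_{t_i}\le f(t_i),\ 0<i<n\}$. For $x,y>0$, (B) gives
\[
\frac{\PP^\mu_{x,y,T}(\Omega^n_f)}{\QQ_{x,y,T}(\Omega_f^n)}=\frac{\QQ_{x,y,T}[F\mid\Omega_f^n]}{\alpha(xy/T)},\qquad
F:=\mathbf 1_{\{X_{t_0},\dots,X_{t_n}>0\}}\prod_{i=1}^n\alpha\Big(\frac{X_{t_{i-1}}X_{t_i}}{t_i-t_{i-1}}\Big).
\]
The function $F$ is bounded and non-decreasing in all $n+1$ coordinates. By (M), the conditional expectation is non-decreasing in $(x,y,f)$. For $f\equiv\infty$ the ratio equals $1$.

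Choose $s,s'\in(0,1)$ with $sx<a$ and $s'y<a+bT$, and let $\ell(t)=a+bt$. By (K), $\alpha(ss'z)\ge(ss')^C\alpha(z)$. Therefore
\[
(ss')^C\,\frac{\PP^\mu_{sx,s'y,T}(\Omega^n_\ell)}{\QQ_{sx,s'y,T}(\Omega^n_\ell)}\le\frac{\PP^\mu_{x,y,T}(\Omega^n_f)}{\QQ_{x,y,T}(\Omega_f^n)}\le1 .
\]
By the continuity in (B), this also holds when $xy=0$.

The sets $\{X_t>f(t)\}$ are open in the separable space $C[0,T]$, so countably many of them have the same union as all of them. We can thus refine the grids so that $\Omega^n_f$ and $\Omega_\ell^n$ decrease almost surely to $\Omega_f$ and $\Omega_\ell$. By Theorem~\ref{thm:linear}(i), the ratio on the left then has a limit which is at least $e^{-C\Gamma}$. Letting $ss'\uparrow1/\Lambda$, we obtain
\[
(\Lambda e^\Gamma)^{-C}\,\QQ_{x,y,T}(\Omega_f)\le\PP^\mu_{x,y,T}(\Omega_f)\le\QQ_{x,y,T}(\Omega_f).
\]
Combining these inequalities for the two choices of $\QQ$ finishes the proof.
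\end{proof}

For Theorem~\ref{thm:concave} we need a Brownian estimate which is uniform in the end points. Derivatives of concave functions are taken from the right.

\begin{lemma}\label{lem:BM}
Let $h$ be as in Theorem~\ref{thm:concave}, with $h'(0)<\infty$, and let $u,v,T>0$. Put
\[
\Pi^h_{u,v}(\theta):=\WW_{u,v,T}\big(X_t+\theta h(t_T)\ge0\ \ \forall t\le T\big),\quad
J:=\int_0^{T/2}\frac{h'(t)}{\sqrt t}\,dt,\quad S:=\int_0^{T/2}h'(t)^2\,dt .
\]
Then $S\le J^2/2$, and there is $M\in[0,2J]$ with $M\ge J/2-2h'(0)\max\{u,v\}$ such that
\[
\theta M-\theta^2S\le\log\frac{\Pi^h_{u,v}(\theta)}{1-e^{-2uv/T}}\le\theta M\qquad\text{for all }\theta\in\mathbb R .
\]
\end{lemma}

\begin{proof}
As $h'$ is non-increasing, $2\sqrt t\,h'(t)\le J$ for $t\le T/2$. This gives $S\le J^2/2$.

Let $\sigma$ be minus the second derivative of $t\mapsto h(t_T)$, a positive measure on $(0,T)$ of mass $2h'(0)$. Let $L_t:=u+(v-u)t/T$, and let $\EE^*$ denote expectation under $\WW_{u,v,T}$ conditioned on $X\ge0$. Write $\Pi=\Pi^h_{u,v}$, so that $\Pi(0)=1-e^{-2uv/T}$. By the Cameron--Martin formula,
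\[
\frac{\Pi(\theta)}{\Pi(0)}=e^{-\theta^2S}\,\EE^*\exp\Big(\theta\int(X_t-L_t)\,\sigma(dt)\Big).
\]
Set $M:=\int\EE^*[X_t-L_t]\,\sigma(dt)=(\log\Pi)'(0)$. The lower bound on $\Pi(\theta)$ is Jensen's inequality. For the upper bound, note that the constraint defining $\Pi$ is convex in $(\theta,X)$. Marginals of log-concave functions are log-concave \cite{Prek}. Applying this on grids and passing to the limit shows that $\log\Pi$ is concave, so it lies below its tangent at $0$.

It remains to estimate $M$. Let $G$ be normal with mean $L_t$ and variance $\varsigma^2:=t(T-t)/T\in[t_T/2,t_T]$. The conditioned law of $X_t$ is the law of $G$ reweighted by
\[
\omega(z):=(1-e^{-2uz/t})(1-e^{-2vz/(T-t)})\mathbf 1_{\{z>0\}},\qquad\text{which satisfies }0\le z\omega'(z)\le2\omega(z).
\]
Since $\omega$ is non-decreasing, $\EE^*[X_t-L_t]\ge0$. Gaussian integration by parts then gives
\[
\EE^*[(X_t-L_t)^2]\le\EE^*[(X_t-L_t)X_t]=\varsigma^2\,\frac{\EE[\omega(G)+G\omega'(G)]}{\EE[\omega(G)]}\le3\varsigma^2 .
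\]
On $(0,\infty)$, the conditioned density of $X_t$ is a non-decreasing function times $e^{-z^2/(2\varsigma^2)}$. Hence $\EE^*X_t\ge\varsigma\sqrt{2/\pi}$. Altogether,
\[
\tfrac12\sqrt{t_T}-\max\{u,v\}\le\EE^*[X_t-L_t]\le2\sqrt{t_T}.
\]
An integration by parts shows that $\int\sqrt{t_T}\,\sigma(dt)=J$, and the bounds on $M$ follow.
\end{proof}

We apply the lemma to $h_s(t):=h(s+t)-h(s)$ with $s>0$. By monotonicity and concavity of $h$,
\begin{equation}\label{eq:hs}
h(s)\le\tfrac12\sqrt s\,H(\sqrt s),\qquad h(t)-h(s)\le h_s(t)\le\min\{h(t),\,t\,h(s)/s\}.
\end{equation}
For $h_s$ we therefore have $J\le\frac12\int_0^\infty h_s(t)t^{-3/2}dt\le h(s)/\sqrt s+\frac12H(\sqrt s)\le H(\sqrt s)$. So whenever $H(\sqrt s)\le1$,
\begin{equation}\label{eq:tail}
\Big|\log\frac{\Pi^{h_s}_{u,v}(\pm1)}{1-e^{-2uv/T}}\Big|\le3H(\sqrt s)\qquad\text{for all }u,v,T>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:concave}(i)]
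Put $u=a-x$, $s=w^2$ and $c=h(s)$. By \eqref{eq:hs}, $c\le wH(w)/2$ and $h\le c+h_s$. Under $\WW_{x,y,T}$, the process $a+bt-X_t$ is a Brownian bridge from $u$ to $j$. Hence
\[
\Pi^{h_s}_{u-c,\,j-c}(-1)\le\WW_{x,y,T}(\Omega_f)\le\Pi^{h_s}_{u+c,\,j+c}(1).
\]
We have $(u\pm c)(j\pm c)=uj\,e^{O(H(w))}$, and $\log(1-e^{-\lambda})$ is a $1$-Lipschitz function of $\log\lambda$. So \eqref{eq:tail} gives $\WW_{x,y,T}(\Omega_f)=(1-e^{-\lambda})e^{O(H(w))}$.

By \eqref{eq:hs} again, $f(t)\ge a'+b't$, where
\[
a':=a-c\ge\max\{x,a/2\},\qquad b':=b-c/w^2\ge b\,(1-H(w)/2).
\]
The last inequality uses $bw\ge1$. Also $y\le a'+bT$, since $j\ge c$. Proposition~\ref{prop:general} thus applies to this line with $\Gamma\le4/(ab)$ and $\Lambda\le b/b'\le1+H(w)$, which completes the proof.
\end{proof}

For part (ii), let $X$ be a Bessel process of index $\nu$ started from $x$ and let $B$ be a standard Brownian motion. Put $a_t:=a+bt\pm h(t)$ and define
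\begin{equation}\label{eq:UV}
\begin{aligned}
\cU_s&:=\EE\Big[e^{-b^2s/2}\,\frac{\cI(bX_s)}{\cI(bx)}\,(a_s-X_s);\ X_t\le a_t\ \ \forall t\le s\Big],\\
\cV_s&:=\EE\big[\,j\pm h(s)+B_s;\ j\pm h(t)+B_t\ge0\ \ \forall t\le s\big].
\end{aligned}
\end{equation}
Both are finite. They are also positive, because the barriers are continuous and do not touch the starting points; for $\cU_s$ use Proposition~\ref{prop:general} and $\min_{t\le s}a_t>0$.

\begin{proof}[Proof of Theorem~\ref{thm:concave}(ii)]
In this proof, constants may depend on all fixed parameters.

\emph{The case $H(1)<\infty$.} Fix a large $s$, let $T\ge4s$ and put $T':=T-2s$. We condition on
\[
X_s=x_1=a_s-u\qquad\text{and}\qquad X_{T-s}=x_2=a_s+bT'-v,
\]
where only $u,v>0$ contribute. The path splits into three independent bridges. Denote by $P_1,P_2,P_3$ the probabilities that they stay below $f$. The first, $P_1=P_1(u)$, does not depend on $T$.

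The barrier for the middle bridge is $a_s+bt\pm h_s(t_{T'})$, $t\in[0,T']$. It lies above $a_s+b_st$, where $b_s:=b-h(s)/s$. By \eqref{eq:hs}, $b_s\to b$ and $a_s\to\infty$ as $s\to\infty$. Apply Proposition~\ref{prop:general}, with $\Gamma\le1/(a_sb_s)$ and $\Lambda\le b/b_s$, and then \eqref{eq:tail}. This gives numbers $\eps_s\to0$, independent of $u$, $v$ and $T$, such that
\begin{equation}\label{eq:middle}
e^{-\eps_s}\le\frac{P_2}{1-e^{-2uv/T'}}\le e^{\eps_s}.
\end{equation}

The barrier for the last bridge lies above the constant $a+b(T-s)-h(s)$. For this constant, $\Gamma\to0$ and $\Lambda\to1$ as $T\to\infty$. By Proposition~\ref{prop:general} and time reversal,
\[
P_3\longrightarrow\PP\big(j\pm h(t)+B_t\ge0\ \ \forall t\le s\ \big|\ j\pm h(s)+B_s=v\big).
\]

By (P), the joint density of $(X_s,X_{T-s})$ is
\[
p_s(x,x_1)\,p_s(y,x_2)\,\frac{k_{T'}(x_1,x_2)}{k_T(x,y)} .
\]
The difference $\Delta:=y-x_2=bs+v-j\mp h(s)$ does not depend on $T$. For fixed $u,v$, as $T\to\infty$, we have $p_s(y,x_2)\to g_s(\Delta)$, and the last ratio tends to $e^{b\Delta-b^2s}\,\cI(bx_1)/\cI(bx)$. So the density tends to
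\[
p_s(x,x_1)\,e^{-b^2s/2}\,\frac{\cI(bx_1)}{\cI(bx)}\;g_s\big(v-j\mp h(s)\big).
\]
Moreover $T(1-e^{-2uv/T'})$ tends to $2uv$ and is at most $4a_sv$.

To justify passing to the limit in the integral, note that $x_1x_2/T'$ is bounded. Hence the ratio of kernels is at most $Ce^{(y^2-x_2^2)/(2T)}\le Ce^{Cv}$. For $x_2\ge y/2$, (P) and (K) give $p_s(y,x_2)\le Cg_s(\Delta)$, which provides an integrable majorant. The region $x_2<y/2$ is negligible, because there $v\le CT$, while $\int_0^{y/2}p_s(y,x_2)\,dx_2\le Ce^{-T^2/C}$ by (P).

Dominated convergence and \eqref{eq:middle} now give
\[
2e^{-\eps_s}\cU_s\cV_s\le\liminf_{T\to\infty}T\,\PP^\nu_{x,y,T}(\Omega_f)\le\limsup_{T\to\infty}T\,\PP^\nu_{x,y,T}(\Omega_f)\le2e^{\eps_s}\cU_s\cV_s .
\]
One value of $s$ shows that the two middle quantities are positive and finite. Letting $s\to\infty$ shows that they are equal, and that $2\cU_s\cV_s$ converges to their common value.

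The same decomposition applies to the Brownian quantity $T\,\Pi^h_{j,j}(\pm1)$. There the ratio of kernels is at most $\sqrt2$ and tends to $1$, and \eqref{eq:tail} replaces \eqref{eq:middle}. It shows that $2\cV_s^2$ converges in $(0,\infty)$. Hence $\cV_s$ and $\cU_s$ converge separately, to limits $\cV^\pm(j)$ and $\cU^\pm(a,b,x)$ in $(0,\infty)$.

\emph{The case $H(1)=\infty$.} Let $c:=\min\{1/4,b/2\}$, and define a concave function $\tilde h\le h$ by
\[
\tilde h(0)=0,\qquad\tilde h'(t)=\min\{h'(t),\,c(1+t)^{-1/2}\}.
\]
We claim that $\int_0^\infty\tilde h'(t)t^{-1/2}dt=\infty$. If $\tilde h'=h'$ eventually, this follows from $H(1)=\infty$ by Fubini's theorem. Otherwise $\tilde h'(r)=c(1+r)^{-1/2}$ for arbitrarily large $r$, and for such $r$ the integral over $[r/2,r]$ is bounded away from zero. This proves the claim.

In Lemma~\ref{lem:BM} for $\tilde h$ we therefore have $J\to\infty$ as $T\to\infty$, and $S\le J/4$. It follows that
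\[
T\,\Pi^{\tilde h}_{a-x,j}(1)\ge C^{-1}e^{J/4}\to\infty,\qquad T\,\Pi^{\tilde h}_{a-x,j}(-1)\le Ce^{-J/2}\to0 .
\]
Both barriers $a+bt\pm\tilde h(t_T)$ lie above $a+bt/2$. Proposition~\ref{prop:general}, with $\Gamma\le2/(ab)$ and $\Lambda\le2$, transfers these two limits to the Bessel bridge. Since $\tilde h\le h$, they hold for $h$ as well.
\end{proof}

\end{document}
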